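\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}^b}
\newcommand{\st}{\mathcal{O}}
\newcommand{\blo}{\mathcal{X}}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\wind}{wind}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A Morse Chart and Mirror Symmetry for Weighted Blowups]{A Morse Chart and Mirror Symmetry for Weighted Blowups of Toric Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
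We give a short proof of Kerr's equivalence between the category contributed by a weighted blowup of a toric surface and the derived Fukaya category of the potential $ax+by-x^ay^b$. A single holomorphic Morse chart parametrizes all of the vanishing cycles, and their products are given by Euclidean triangles.
\end{abstract}

\maketitle

\section{Introduction}

In its toric form, Kontsevich's homological mirror symmetry conjecture \cite{Kon} compares coherent sheaves on a toric stack with the vanishing cycles of a Laurent polynomial. Early cases were toric del Pezzo surfaces \cite{Ueda} and weighted projective planes \cite{AKO}. Kerr \cite{K1} studied how the two sides change when a point of a toric surface is blown up with weights $(a,b)$. The derived category acquires a semiorthogonal component $\T$ supported on the exceptional divisor. The Fukaya category acquires a component generated by the vanishing cycles of
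$$W(x,y)=ax+by-x^ay^b,\qquad (x,y)\in(\C^*)^2.$$
The main theorem of \cite{K1} (Theorem 8 there, made explicit by Theorem 7) says that these components are equivalent. We prove it for all positive integers $a$ and $b$, coprime or not, with the same vanishing paths, grading form and exceptional collection (Theorems \ref{thm:A} and \ref{thm:main}). The two semiorthogonal decompositions motivate the statement but do not enter it, and we neither use nor reprove them.

The proof in \cite{K1} locates the vanishing cycles by degenerating to the zero fiber and following the monodromy of branched covers. It then classifies polygons by their boundary words and computes Maslov indices case by case. The algebraic side uses Hochschild cohomology and a double complex of projective modules. As part of the program of \cite{DKK}, Kerr later proved a generalization to elementary birational cobordisms of any dimension \cite{K2}. That proof is an induction with matching cycles, starting from a detailed analysis in dimension one, and uses window categories on the algebraic side.

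Our proof rests on one formula: a Morse chart for $W$ which is large enough to contain whole thimbles. In it the vanishing cycles are round circles, and their intersection points are the solutions of a linear equation. The degree of such a point turns out to be a winding number of $xy$. This excludes every polygon other than a triangle, so no classification is needed. On the algebraic side we write down two-term complexes on which the required algebra acts strictly, so no formality argument is needed.

Several ingredients come from earlier work, of which \cite{K2} is the closest. The logarithmic vanishing paths and the description of the fiber as a fiber product of two simpler potentials both appear there. Our chart is an explicit form of this separation of variables, and the resulting cycles are joins in the manner of Sebastiani and Thom \cite{ST}. Constraining $A_\infty$-products by a grading in the homology of a torus is a familiar device; see for example \cite{Sher}. Structure sheaves of sums of exceptional divisors were used as tilting objects for smooth surfaces in \cite{Bod}, and the corresponding dual collections are studied in \cite{BB}.

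In section 2 we identify $\T$ with the derived category of a small graded category $\A$. Section 3 fixes conventions and states the two general facts about Fukaya categories that we use. In section 4 we show that the directed Fukaya category of $W$ is $\A$. Throughout,
$$l=a+b,\qquad n=l-1.$$

\section{Weighted Projective Blowups}

\subsection{The category of the exceptional divisor}
Let $X$ be a smooth surface with a chart $\operatorname{Spec}\C[x_0,x_1]$, for instance a toric surface near a fixed point. The weighted blowup $\blo$ is obtained by replacing this chart with the stack
$$[((\C^2\setminus 0)\times\C)/\C^*].$$
Here the coordinates $t_0,t_1,t$ have weights $a,b,-1$, and $x_0=t_0t^a$, $x_1=t_1t^b$. The reduced exceptional divisor $E=\{t=0\}$ is the stack $\mathbb{P}(a,b)$, and $\st(1)=\st(-E)$. The category to be computed is
$$\T=\langle \st_E,\st_E(1),\dots,\st_E(n-1)\rangle\subset\D(\blo).$$
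Write $R_d$ for the part of weight $d$ of $\C[t_0,t_1]$. The \v{C}ech complex of the two standard charts of $E$ gives
\begin{equation}\label{eq:coh}
R\Gamma(E,\st_E(d))=R_d\qquad\text{for }d>-l.
\end{equation}

\begin{defn}
Consider the exterior algebra on generators $e_0,e_1$ of degree $1$ and weights $a,b$. The graded category $\A$ has objects $0,\dots,n-1$. The space $\A(j,k)$ is spanned by the monomials of weight at most $k-j$, and composition is multiplication.
\end{defn}

Thus $\A(j,k)$ contains $1$ if $k\ge j$, contains $e_0$ if $k-j\geq a$, and contains $e_1$ if $k-j\ge b$. It never contains $e_0e_1$. We write $\D(\A)$ for the homotopy category of twisted complexes over $\A$. It has a full exceptional collection, so its idempotents already split.

\subsection{The dual collection}
Put $Q_r=\st_{rE}$ for $r\ge1$ and $Q_r=0$ for $r\le 0$. The powers of $t$ filter $Q_r$, with quotients $\st_E,\dots,\st_E(r-1)$. The last of these is the subsheaf killed by $t$. Define complexes in degrees $-1$ and $0$ by
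$$S_r=\bigl[\,Q_{r-a}\oplus Q_{r-b}\xrightarrow{\ (x_0,\,x_1)\ }Q_r\,\bigr].$$
By induction on $r$, each of the collections $Q_1,\dots,Q_n$ and $S_1,\dots,S_n$ generates $\T$. The next lemma says that the second is the Koszul dual collection used in \cite{K1}.

\begin{lem}\label{lem:dual}
Let $0\le j<n$ and $1\le r\le n$. Then $\RHom(\st_E(j),S_r)=0$ unless $j=r-1$, in which case it is one dimensional and spanned by $\st_E(r-1)\hookrightarrow Q_r\to S_r$.
\end{lem}

\begin{proof}
The resolution $\st(j+1)\xrightarrow{t}\st(j)$ of $\st_E(j)$, together with (\ref{eq:coh}), gives
$$\RHom(\st_E(j),\st(k))=R\Gamma(E,\st_E(k-1-j))[-1]=R_{k-1-j}[-1]$$
for $k\ge0$. This vanishes for $k=0$. The resolution $\st(k)\to\st$ of $Q_k$ therefore gives $\RHom(\st_E(j),Q_k)=R_{k-1-j}$, a formula which holds trivially for $k\le0$. These morphisms land in the subsheaves killed by $t$, on which $x_0$ and $x_1$ act as $t_0$ and $t_1$. Hence, with $d=r-1-j<l$,
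$$\RHom(\st_E(j),S_r)=\bigl[\,R_{d-a}\oplus R_{d-b}\xrightarrow{\ (t_0,\,t_1)\ }R_d\,\bigr].$$
This is $0$ for $d<0$ and $\C$ for $d=0$. For $0<d<l$ it is acyclic, because a monomial of weight $d$ is divisible by exactly one of $t_0,t_1$.
\end{proof}

\begin{thm}\label{thm:B}
There is an exact equivalence $\D(\A)\to\T$ which sends $k$ to $S_{n-k}$.
\end{thm}

\begin{proof}
The quotient maps $Q_r\to Q_{r-1}$ define chain maps $v:S_r\to S_{r-1}$. The identities of $Q_{r-a}$ and $Q_{r-b}$ define closed maps $\epsilon_0:S_r\to S_{r-a}$ and $\epsilon_1:S_r\to S_{r-b}$ of degree $1$. These commute with $v$, and any product of two of them is zero. So the assignments
$$1\mapsto v^{k-j},\qquad e_0\mapsto v^{k-j-a}\epsilon_0,\qquad e_1\mapsto v^{k-j-b}\epsilon_1$$
on $\A(j,k)$ define a dg functor from $\A$ to complexes of coherent sheaves. Taking total complexes gives an exact functor $\D(\A)\to\T$. Since the $S_r$ generate $\T$, it remains to see that the displayed maps form bases of the Ext groups between them.

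Let $r\le n$ and $1\le k\le n$. By Lemma \ref{lem:dual} and the filtration of $Q_r$, the space $\RHom(Q_r,S_k)$ is zero for $r<k$. For $r\geq k$ it is one dimensional and spanned by $Q_r\to Q_k\to S_k$. Thus $\Ext^\bullet(S_r,S_k)$ lies in degrees $0$ and $1$, and there is an exact sequence
\begin{multline*}
0\to\Hom(S_r,S_k)\to\Hom(Q_r,S_k)\\
\to\Hom(Q_{r-a}\oplus Q_{r-b},S_k)\to\Ext^1(S_r,S_k)\to0.
\end{multline*}
All terms vanish if $r<k$. Otherwise $v^{r-k}$ maps to the generator of the second term, so the middle arrow is zero. The generators of the third term map, up to sign, to $v^{r-k-a}\epsilon_0$ (present when $r-k\ge a$) and $v^{r-k-b}\epsilon_1$ (present when $r-k\ge b$).
\end{proof}

\section{The Directed Fukaya Category}

\subsection{The potential and its vanishing paths}
Give $(\C^*)^2$ the complete K\"ahler metric $|d\log x|^2+|d\log y|^2$, with its standard exact K\"ahler form $d\theta$. Let $\zeta=e^{2\pi i/n}$. Then $W(\zeta x,\zeta y)=\zeta W(x,y)$, and the critical points of $W$ are the points $(\zeta^k,\zeta^k)$, with values $n\zeta^k$.

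For $q\ne0$ the Newton polygon of $W-q$ is a fixed quadrilateral, and each edge carries a binomial. The closures of the fibers in the associated toric surface therefore avoid the fixed points and meet the boundary transversely. By Ehresmann's theorem, $W$ is a smooth fiber bundle away from $0$ and its critical values.

Fix $0<\varepsilon<n$ and put
$$F=W^{-1}(\varepsilon),\qquad T=n\log(n/\varepsilon)>0,\qquad \tau_k=T+2\pi ik\quad(0\le k<n).$$
The $k$-th vanishing path of \cite{K1} runs counterclockwise from $\varepsilon$ to $\varepsilon\zeta^k$ and then radially to $n\zeta^k$. Within $0<|q|<n$ it is homotopic to the spiral
$$\delta_k(\rho)=n\zeta^ke^{-\rho\tau_k/n},\qquad \rho\text{ decreasing from }1\text{ to }0.$$
Let $L_k\subset F$ be its Lagrangian vanishing cycle. All we need to know is that $L_k$ is an embedded circle which is exact, meaning $\int_{L_k}\theta=0$, and which lies in the isotopy class of the topological vanishing cycle. In particular the cutoff used in \cite{K1} to control parallel transport plays no role.

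\subsection{Curves in the fiber}
We follow the orientation conventions of \cite{K1}, which are complex conjugate to those of \cite{Sei}. Let $\nu$ be the $1$-form on $F$ determined by $\nu\wedge dW=d\log x\wedge d\log y$. A grading of $L_k$ is a continuous function $\phi_k:L_k\to\R$ which agrees modulo $\pi$ with the argument of $\nu$ on tangent vectors. For $j<k$, a transverse point $p\in L_j\cap L_k$ has degree
$$\deg p=-\left\lfloor\frac{\phi_k(p)-\phi_j(p)}{\pi}\right\rfloor .$$
The directed $A_\infty$-category $\Fuk(W)$ has objects $L_0,\dots,L_{n-1}$. Morphisms from $L_j$ to $L_k$ are spanned over $\C$ by $L_j\cap L_k$ if $j<k$ and by the identity if $j=k$, and they vanish if $j>k$. We use two standard facts about the directed category of a sequence of exact graded circles in a surface; see \cite{Sei}, in particular section (13b).

\begin{enumerate}
\item[(I)] Up to quasi-isomorphism, it is unchanged by isotopies through exact circles.
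\item[(II)] Suppose the circles are transverse and have no triple points. Then $m_d$ counts, with signs, the immersed $(d+1)$-gons with convex corners whose sides, read clockwise, lie on circles with indices $k_0<\dots<k_d$. The corner $p_0$ between the last and first sides is the output, and the other corners $p_1,\dots,p_d$ are the inputs. For every such polygon,
$$\deg p_0=\deg p_1+\dots+\deg p_d+2-d.$$
\end{enumerate}
The values of the signs will not matter. The next lemma allows us to compute with circles which are not exact.

\begin{lem}\label{lem:exact}
Let $C_0,\dots,C_{n-1}\subset F$ be embedded circles, linearly independent in $H_1(F;\R)$, with $C_k$ smoothly isotopic to $L_k$. Then a single diffeomorphism of $F$, isotopic to the identity, carries each $C_k$ to a circle which is isotopic to $L_k$ through exact circles.
\end{lem}

\begin{proof}
Choose closed $1$-forms $\kappa_k$ with period $1$ on $C_k$ and period $0$ on the other circles. At each puncture of $F$ one of $x,y$ has a zero or a pole. After adding exact forms, we may therefore assume that near each puncture $\kappa_k$ is a constant multiple of $d\arg x$ or $d\arg y$. The symplectic vector field dual to $\kappa_k$ is then bounded, hence complete. Its flow for time $c$ adds $c\int_C\kappa_k$ to $\int_C\theta$ for every circle $C$. A composition of these flows makes all the $C_k$ exact.

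Now join $L_k$ to the image of $C_k$ by a smooth isotopy $C^\rho$, and move $C^\rho$ by the flow of $\kappa_k$ for time $-\int_{C^\rho}\theta$. This gives an isotopy through exact circles with the same ends.
\end{proof}

\section{Homological Mirror Symmetry for the Exceptional Component}

\subsection{A Morse chart for the potential}
Let $H=\{\Re w>0\}$. Its principal square roots and their negatives form two sectors $\Sigma_\pm=\pm\sqrt H$. Let $\Sigma$ be the union of these sectors and a sufficiently small disc about $0$. Put
$$f(z)=\frac{ae^{bz/l}+be^{-az/l}}{l},\qquad P(u)=(1+nu)(1-u)^n.$$

\begin{lem}\label{lem:branches}
There are holomorphic functions $z(\xi)$ and $u(\eta)$ on $\Sigma$, vanishing at $0$ with $z'(0)\in i\R_{>0}$ and $u'(0)<0$, such that
\begin{equation}\label{eq:zu}
f(z(\xi))=e^{-\xi^2/l},\qquad P(u(\eta))=e^{-\eta^2}.
\end{equation}
The functions $z_\pm(w)=z(\pm\sqrt w)$ and $u_\pm(w)=u(\pm\sqrt w)$ on $H$ have the following properties.
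\begin{enumerate}
\item[(i)] Each $z_\pm$ has period $2\pi il$ and is injective modulo this period. Moreover $0<\pm\Im z_\pm<2\pi$ and $z_+(w+2\pi ia)=z_-(w)+2\pi i$.
\item[(ii)] The functions $u_+$ and $u_-$ have periods $2\pi i$ and $2\pi in$ respectively, and are injective modulo these periods. They take values in disjoint open topological discs $D_+$ and $D_-$. Neither disc contains $0$, and $D_+$ does not contain $1$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $-l\log f(z)=-\frac{ab}{2l}z^2+\cdots$ and $-\log P(u)=\frac{nl}{2}u^2+\cdots$. This gives $z$ and $u$ near $0$, with $u$ real on the real axis.

By convexity $f\ge1$ on $\R$, and $f(z+2\pi i)=e^{-2\pi ia/l}f(z)$. So $|f|\geq1$ on the edges of the two strips $0<\pm\Im z<2\pi$. In each strip $f$ has one zero, which is simple, and $f$ tends to infinity at the ends. By Rouch\'e's theorem it takes every value of modulus less than $1$ exactly once there. Let $z_\pm(w)$ be the solution of $f(z)=e^{-w/l}$ in the corresponding strip. This extends the germ $z(\xi)$, and (i) follows from uniqueness.

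Since $P'(u)=-nl\,u(1-u)^{n-1}$, the polynomial $P$ is unbranched over the punctured unit disc. Thus $\{|P|<1\}$ consists of two discs $D_+\supset[-1/n,0)$ and $D_-\supset(0,1]$. They cover the unit disc with degrees $1$ and $n$, with branching only over $0$. Near the origin the germ $u(\eta)$ sends $\Sigma_\pm$ into $D_\pm$. Lifting $e^{-w}$ through these two coverings extends it and gives (ii).
\end{proof}

With $z=z(\xi)$ and $u=u(\eta)$, define $\Phi:\Sigma\times\Sigma\to(\C^*)^2$ by
$$\Phi(\xi,\eta)=(x,y)=s\cdot\bigl(e^{(\xi^2+bz)/l},\,e^{(\xi^2-az)/l}\bigr),\qquad s=\frac{e^{-(\xi^2+\eta^2)/n}}{1-u}.$$
Equations (\ref{eq:zu}) give
\begin{equation}\label{eq:terms}
ax+by=ls,\qquad x^ay^b=s^le^{\xi^2}=s(1+nu).
\end{equation}
Subtracting, we obtain the formula on which the rest of the paper depends:
\begin{equation}\label{eq:morse}
W\circ\Phi=ns(1-u)=n\,e^{-(\xi^2+\eta^2)/n}.
\end{equation}
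We also record three functions which are unchanged when $(x,y)$ is multiplied by $\zeta$:
\begin{equation}\label{eq:inv}
\frac xy=e^z,\qquad \frac{W}{ax+by}=\frac nl(1-u),\qquad g:=\frac{(ax+by)^l}{l^l\,x^ay^b}=e^{-\xi^2}.
\end{equation}
Differentiating (\ref{eq:zu}) shows that $z'$ and $u'$ have no zeros, so $\Phi$ is a local biholomorphism by the first two formulas. They also show that two points of the form $\zeta^k\Phi(\xi,\eta)$ in the same fiber of $W$ coincide if and only if they have the same $e^z$ and the same $u$.

\begin{prop}\label{prop:cycles}
The curve
$$C_k(\chi)=\zeta^k\,\Phi\bigl(\sqrt{\tau_k}\cos\chi,\ \sqrt{\tau_k}\sin\chi\bigr),\qquad\chi\in\R/2\pi\Z,$$
is an embedded circle in $F$, smoothly isotopic to $L_k$.
\end{prop}

\begin{proof}
Replace $\tau_k$ by $\rho\tau_k$ with $0<\rho\le1$. By (\ref{eq:morse}) we obtain an immersed circle in the fiber over $\delta_k(\rho)$. On this circle $|g|$ determines $\cos^2\chi$, and hence $\xi$ and $\eta$ up to sign. By Lemma \ref{lem:branches}, $u$ determines the sign of $\eta$, and $e^z$ determines the sign of $\xi$ because $a\notin l\Z$. So all of these circles are embedded. For small $\rho$ they are the standard vanishing circles in the Morse chart $\zeta^k\Phi$ at $(\zeta^k,\zeta^k)$.
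\end{proof}

\subsection{Intersection points}
Since $\zeta^ks=\varepsilon/(n(1-u))$ on $C_k$, a continuous branch of $(\log x,\log y)$ on this circle is
$$\lambda_k=\log\frac{\varepsilon}{n(1-u)}\cdot(1,1)+\frac1l\,(\xi^2+bz,\ \xi^2-az).$$
Here $\log(1-u(\eta))$ is the branch on $\Sigma$ which vanishes at $0$. For $p\in C_j\cap C_k$ with $j<k$, define the winding vector
$$\wind(p)=\frac{\lambda_k(p)-\lambda_j(p)}{2\pi i}\in\Z^2.$$
We write $(\xi,\eta)$ for the coordinates of $p$ on $C_k$ and $(\xi',\eta')$ for those on $C_j$.

\begin{prop}\label{prop:points}
For $j<k$ the points of $C_j\cap C_k$ are as follows, where $\xi^2=\sigma\tau_k$ and $\xi'^2=\sigma\tau_j$.
$$\begin{array}{c|c|c|c|c}
\text{point}&\text{occurs}&\sigma&(\xi,\xi')&\wind\\ \hline
1_{jk}&\text{always}&0&(0,0)&(0,0)\\
e^0_{jk}&\text{if }k-j\ge a&a/(k-j)&\text{in }\Sigma_+\times\Sigma_-&(1,0)\\
e^1_{jk}&\text{if }k-j\ge b&b/(k-j)&\text{in }\Sigma_-\times\Sigma_+&(0,1)
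\end{array}$$
In each case $\eta,\eta'\in\Sigma_+$ if $\sigma<1$, and $\eta=\eta'=0$ if $\sigma=1$.
\end{prop}

\begin{proof}
On every circle $|g|=e^{-T\cos^2\chi}$, so at a common point $\sigma=\cos^2\chi$ is the same for both. With $d=k-j$ we then have
$$\xi^2-\xi'^2=2\pi i\,\sigma d,\qquad \eta^2-\eta'^2=2\pi i\,(1-\sigma)d,\qquad 0<d<n.$$
If $\sigma=0$ the values of $e^z$ agree. Otherwise $0<\sigma d<l$, and by Lemma \ref{lem:branches}(i) they agree in exactly two cases. In the first, $(\xi,\xi')\in\Sigma_+\times\Sigma_-$ and $\sigma d=a$, and then $z(\xi)-z(\xi')=2\pi i$. In the second, $(\xi,\xi')\in\Sigma_-\times\Sigma_+$ and $\sigma d=b$, and then $z(\xi)-z(\xi')=-2\pi i$.

In all three cases $(1-\sigma)d$ is an integer in $[0,n)$. By Lemma \ref{lem:branches}(ii), the values of $u$ agree exactly when $\eta,\eta'$ are both zero or both in $\Sigma_+$. Finally $\log(1-u)$ is single valued on $D_+$, so only the second term of $\lambda_k$ contributes to the winding vector. This gives the last column.
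\end{proof}

In particular the point $c_k=C_k(-\pi/2)$, where $\xi=0$ and $\eta\in\Sigma_-$, lies on no other circle.

\begin{lem}\label{lem:arcs}
There is a proper path $\ell_k:\R\to F$ which crosses $C_k$ transversely at $c_k$ and is otherwise disjoint from $\bigcup_jC_j$. Consequently the $C_k$ are linearly independent in $H_1(F;\R)$.
\end{lem}

\begin{proof}
Near $c_k$ the function $\xi$ is a coordinate on $F$, and $C_k$ is the line $\R\sqrt{\tau_k}$. The imaginary axis crosses this line, and $|g|=e^{-\xi^2}>1$ on both of its halves. But $g$ is holomorphic on $F$ and $|g|\le1$ on every $C_j$. By the maximum principle, neither half lies in a relatively compact component of $F\setminus\bigcup_j C_j$. Both can therefore be continued to punctures. Independence follows by taking intersection numbers with the $\ell_k$.
\end{proof}

\subsection{Grading}

\begin{prop}\label{prop:deg}
The $C_k$ are pairwise transverse. They can be graded so that the degree of each intersection point is the sum of the two entries of its winding vector. Thus $\deg1_{jk}=0$ and $\deg e^0_{jk}=\deg e^1_{jk}=1$.
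\end{prop}

\begin{proof}
In the chart $\zeta^k\Phi$ we have $d\log x\wedge d\log y=dz\wedge d\log y$. By (\ref{eq:terms}), the derivative of $W$ with respect to $\log y$ at fixed $z$ is
$$ax+by-lx^ay^b=-nu\,(ax+by).$$
Differentiating the first equation in (\ref{eq:zu}) gives $ab(x-y)\,dz=-(ax+by)\,d(\xi^2)$. Hence
$$\nu=-\frac{dz}{nu\,(ax+by)}=\frac{d(\xi^2)}{nab\,u\,(x-y)}.$$
On $C_k$ we have $d(\xi^2)=-2\xi\eta\,d\chi$ and $x-y=2\sqrt{xy}\,\sinh(z/2)$, where $\sqrt{xy}$ is defined by $\lambda_k$. Therefore
$$\nu(\partial_\chi)=-\frac1{nab}\cdot\frac1{\sqrt{xy}}\cdot\frac{\xi}{\sinh(z/2)}\cdot\frac\eta u .$$
The last two factors extend to $\xi=0$ and $\eta=0$ with nonzero values.

By Lemma \ref{lem:branches}(i), $\pm\sinh(z/2)$ lies in the upper half plane for $\xi\in\Sigma_\pm$. A continuous argument of $\xi/\sinh(z/2)$ is therefore given by
$$\alpha(\xi)=\Arg(\pm\xi)-\Arg(\pm\sinh(z/2))\ \text{ on }\Sigma_\pm,\qquad\alpha(0)=-\pi/2.$$
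Let $\beta(\eta)$ be a continuous argument of $\eta/u$ on the simply connected set $\Sigma$. On $\Sigma_+$ it equals $\Arg\eta$ minus a branch of $\arg u$ on $D_+$. Grade $C_k$ by
$$\phi_k=-\tfrac12\Im(\log x+\log y)+\alpha(\xi)+\beta(\eta),\qquad(\log x,\log y)=\lambda_k.$$

Let $p\in C_j\cap C_k$, and put $\gamma=\Arg\sqrt{\tau_k}-\Arg\sqrt{\tau_j}\in(0,\pi/4)$. We apply Proposition \ref{prop:points}. If $\sigma>0$, then $\xi,\xi'$ lie in opposite sectors and the two values of $\sinh(z/2)$ are opposite, so $\alpha(\xi)-\alpha(\xi')=\gamma$. If $\sigma=0$ this difference is zero. Likewise $\beta(\eta)-\beta(\eta')$ is $\gamma$ if $\sigma<1$ and zero if $\sigma=1$. So if $N$ is the sum of the entries of $\wind(p)$, then $\phi_k(p)-\phi_j(p)$ is $-\pi N+\gamma$ or $-\pi N+2\gamma$. This proves both assertions.
\end{proof}

\subsection{Products and the equivalence}
The points $1_{jk}$ are all the same point $*$ of $F$. There $\xi$ is a local coordinate, in which $C_k$ is the line $\R\sqrt{\tau_k}$. No other point lies on three circles, since two circles through it must use opposite sectors for $\xi$. We perturb the circles near $*$ by small generic translations of these lines. This removes the multiple point. By transversality it preserves the intersection points of each pair, their degrees and their winding vectors. It does not affect the paths $\ell_k$.

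By Proposition \ref{prop:cycles} and Lemmas \ref{lem:exact} and \ref{lem:arcs}, exact isotopies move the $L_k$ to the image of this configuration under a diffeomorphism isotopic to the identity. In view of (I), we take them in this position, with the gradings carried along the isotopy. The polygons of (II) can then be counted on the perturbed $C_k$.

\begin{thm}\label{thm:A}
In $\Fuk(W)$ the products $m_d$ vanish for $d\ne2$. For suitable signs, the maps
$$\psi_{jk}:\quad 1_{jk}\mapsto\pm1,\qquad e^0_{jk}\mapsto\pm e_0,\qquad e^1_{jk}\mapsto\pm e_1$$
define an isomorphism of graded categories $\Fuk(W)\to\A$.
\end{thm}

\begin{proof}
By Propositions \ref{prop:points} and \ref{prop:deg}, each $\psi_{jk}$ is an isomorphism of graded vector spaces.

\medskip\noindent{\it Step 1: Every polygon is a triangle.}
A polygon is a disc in $(\C^*)^2$, so it carries a continuous branch of $(\log x,\log y)$. Along a side on $C_k$, this branch differs from $\lambda_k$ by a constant. Comparing the constants at the corners gives $\wind(p_0)=\wind(p_1)+\dots+\wind(p_d)$. By Proposition \ref{prop:deg} the degrees add in the same way, and (II) forces $d=2$.

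It follows that $m_2$, with the usual sign, is an associative composition. A product of two generators of degree $1$ vanishes, since there is nothing in degree $2$.

\medskip\noindent{\it Step 2: Two inputs belong to at most one triangle.}
The circles lift to properly embedded lines in the universal cover of $F$, which is a plane. Two such lines meet at most once. Otherwise an arc of one, between consecutive crossings, would cut a bigon with convex corners from a half plane bounded by the other. Its projection would contradict Step 1.

No side of a triangle passes through a point $c_k$. Indeed, half of $\ell_k$ would then enter the triangle and never leave it, contrary to compactness. The side joining the two inputs is therefore the unique arc between them in $C_k\setminus c_k$, where $k$ is the middle index. A lift of this arc determines lifts of all three circles, and these three lines bound at most one triangle.

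\medskip\noindent{\it Step 3: The required triangles exist.}
The sides of a Euclidean triangle occur in clockwise order when listed by increasing slope. Let $j<k<r$. Near $*$, the three translated lines therefore bound a triangle with inputs $1_{jk},1_{kr}$ and output $1_{jr}$.

For the other products we first work with the unperturbed circles. Consider the map from the strip $0\le\Re w\le T$ to $F$ given in the interior by
$$\Psi(w)=\Phi(\sqrt w,\sqrt{T-w}),\qquad\text{so that}\qquad x/y=e^{z_+(w)},\quad u=u_+(T-w).$$
It is a holomorphic immersion of the open strip. For $h\in\{0,a,l\}$, let $I^h_k$ be the straight segment $2\pi ih+[0,1]\tau_k$. By Lemma \ref{lem:branches}, $\Psi$ maps its interior onto a quarter of $C_k$. On this quarter $\eta\in\Sigma_+$, while $\xi\in\Sigma_+$ if $h=0,l$ and $\xi\in\Sigma_-$ if $h=a$. The only boundary points of the strip that we use are the endpoints $w_0$ of these segments. Near such a point $\Psi$ is given in a local coordinate on $F$ by $\xi=\pm\sqrt{w-w_0}$ or by $\eta=\sqrt{w_0-w}$. So it extends continuously to $w_0$ and halves angles there.

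Take $(e,h,h')$ to be either $(e^0,0,a)$ or $(e^1,a,l)$. The segments $I_j^{h'}$ and $I_k^h$ meet exactly when $k-j\ge h'-h$. They do so at the parameter $\sigma=(h'-h)/(k-j)$, and the image of this point is $e_{jk}$. Segments with the same upper index meet at their initial point, whose image is $*$. We obtain the following Euclidean triangles.
$$\begin{array}{c|c|c|c}
\text{condition}&\text{sides on}&\text{inputs}&\text{output}\\ \hline
k-j\ge h'-h&I_j^{h'},\ I_k^{h},\ I_r^{h}&e_{jk},\ 1_{kr}&e_{jr}\\
r-k\ge h'-h&I_j^{h'},\ I_k^{h'},\ I_r^{h}&1_{jk},\ e_{kr}&e_{jr}
\end{array}$$
In both rows the slopes increase, so the order is clockwise. The images under $\Psi$ are immersed triangles with convex corners at transverse intersections, and they persist under the small perturbation near $*$. Together with Step 2, this gives
$$1_{kr}1_{jk}=\pm1_{jr},\qquad 1_{kr}e_{jk}=\pm e_{jr},\qquad e_{kr}1_{jk}=\pm e_{jr}$$
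whenever the factors exist.

\medskip\noindent{\it Step 4: The signs can be removed.}
Write $1_{kk}$ for the identity. Change the sign of each $1_{jk}$, if necessary, so that it equals $1_{k-1,k}\cdots1_{j,j+1}$. The first sign above becomes $+$. Next, for $e=e^0$ and $e=e^1$, change the sign of each $e_{jk}$ so that
$$1_{k,n-1}\,e_{jk}\,1_{0j}=e_{0,n-1}.$$
Composing the second and third relations with $1_{r,n-1}$ on the left and $1_{0j}$ on the right shows that their signs are now $+$ as well. These are the relations of $\A$.
\end{proof}

Passing to twisted complexes and applying Theorem \ref{thm:B}, we obtain Kerr's theorem.

\begin{thm}\label{thm:main}
For all positive integers $a$ and $b$, the maps $\psi_{jk}$ induce an equivalence of triangulated categories
$$\D(\Fuk(W))\simeq\T,$$
which sends the vanishing cycle $L_k$ to the complex $S_{n-k}$. \qed
\end{thm}

\end{document}
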